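# Exact Skyrmions and Spin Waves in Partially Polarized QH-states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct local, spin rotation invariant hamiltonians in the lowest Landau level whose ground states are provably partially polarized. They cover every partially polarized Halperin state compatible with this symmetry, including those at $\nu=4/3$ and $\nu=4/11$. We find all zero energy states, for any particle number and flux. They are spanned by holomorphic spin textures with vortices in the minority spin, and their number is exactly that obtained by quantizing the solitons of a sigma model coupled to Chern-Simons fields. This gives the exact charge and spin of the quasiholes. The spin wave gap is the Zeeman energy. At $\nu=4/3$ and weak Zeeman coupling it is the gap of the whole spectrum, for all large systems.

---

When the Zeeman energy is small, a Quantum Hall (QH) liquid can carry charge in topological spin textures, or skyrmions [1]. For fully polarized states, the sigma model that describes them has an exact microscopic counterpart: MacDonald, Fertig and Brey identified the skyrmions with the zero modes of a hard core interaction [2].

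For partially polarized states less is known. Hansson, Karlhede and Leinaas derived, in mean field theory, a sigma model coupled to a Chern-Simons (CS) field, with skyrmions of quantized charge and spin [3]. They left the stability of the ground states and the edge spectrum open, and noted that their spin wave gap is wrongly set by the cyclotron energy. With Nilsson they later restored SU(2) symmetry by adding a field for the local spin axis [4]. That theory gives a Zeeman gap and a skyrmion charge $\nu P$, where $P$ is the polarization, but its authors describe the derivation as heuristic. Microscopic work has relied on trial wave functions and numerics, notably at $\nu=4/11$ [5,6]. The usual parent hamiltonians of the Halperin states [7] break SU(2) unless the state is a singlet or fully polarized. Apart from particle-hole conjugates of fully polarized states, such as $\nu=5/3$, we know of no solved SU(2) invariant lowest Landau level model with partial polarization.

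In this letter we give such models, and replace the mean field results for the ground state, the quasiholes and the spin wave gap by theorems. The new ingredient is a repulsion between *singlet pairs*, which is a particular multi-particle pseudopotential in the sense of [8]. We count the zero modes by the known method of successive evaluations at coinciding points [9]. The resulting upper bound is saturated by explicit skyrmion wave functions.

We place $N$ particles of spin $1/2$ in the lowest Landau level, on a sphere with $N_\phi$ flux quanta. Let $\mathcal P_j$ be the polynomials of degree at most $j$ in the stereographic coordinate. They carry angular momentum $j/2$, and the orbitals form $\mathcal P_{N_\phi}$. We write $\Delta(z)=\prod_{i<j}(z_i-z_j)$. We use one standard fact about pseudopotentials [10]. A function $f\in\mathcal P_j\otimes\mathcal P_j$ is divisible by $(z-z')^l$ if and only if its components of relative angular momentum below $l$ vanish. Its component $l$ is then, up to a constant, $f/(z-z')^l$ at $z=z'$.

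The mean field ground states of [3] correspond to the Halperin functions

$$
\Psi=\Delta(z)^{p+a}\,\Delta(w)^{p+b}\prod_{i,j}(z_i-w_j)^p ,\tag{1}
$$

for $N_1$ up spins at $z_i$ and $N_2$ down spins at $w_j$. We take $p\ge0$, a positive definite matrix of exponents, and positive densities of both spins. Then $a,b\geq1$. Identical statistics requires $a-b$ to be even, and on the sphere $a(N_1-1)=b(N_2-1)$.

First we ask which of these can be ground states when SU(2) is broken only by a Zeeman term $-E_ZS_z$, with $E_Z>0$. Such a state must obey Fock's condition $S^+\Psi=0$ (see e.g. [6]). The spin independent factor with exponent $p$ drops out, and $S^+\Psi$ is a nonzero polynomial times

$$
\sum_{j=0}^{N_1}\frac{\prod_{l=2}^{N_2}(z_j-w_l)^b}{\prod_{i\ne j}(z_j-z_i)^a}. \tag{2}
$$

For $a=1$ this is the sum of the residues of a rational function decaying as $z^{-2}$, so it vanishes. The only terms singular at $z_0=z_1$ are $[g(z_0)+(-1)^ag(z_1)]/(z_0-z_1)^a$, where $g$ is a nonconstant rational function if $N_1\ge2$. For $a\ge2$ they leave a pole, so (2) does not vanish.

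The allowed partially polarized states therefore have $a=1$ and $b=m$, with $m\ge3$ odd. Their matrix of exponents, filling fraction and polarization are

$$
M=\begin{pmatrix}p+1&p\\ p&p+m\end{pmatrix},\qquad \nu=\frac{m+1}{D},\qquad P=\frac{m-1}{m+1},\tag{3}
$$

where $D=\det M=pm+p+m$. The particles are fermions for even $p$ and bosons for odd $p$. With $m=3$, the choice $p=0$ gives $\nu=4/3$, and $p=2$ gives the $4/11$ state of Park and Jain [5].

For each of these states we take

$$
H=\sum_{l<p}V_l\sum_{i<j}\Pi_l(ij)\;+\sum_{l=4p+2,\,4p+4,\,\dots,\,4p+m-1}U_l\sum_{i<j<k<n}R_l(ijkn), \tag{4}
$$

with arbitrary $V_l,U_l>0$. Here $\Pi_l$ projects a pair onto relative angular momentum $l$. To define $R_l$, form two spin singlet pairs, each of relative angular momentum $p$. Give the two pairs relative angular momentum $l$, and symmetrize or antisymmetrize in the four particles. Then $R_l$ projects onto the resulting multiplet, and is zero if there is none. The hamiltonian is non-negative, has a range of a few magnetic lengths, and commutes with spin and space rotations. For $m=3$ it has a single four-body term.

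Our result is best read against the sigma model, in the SU(2) invariant form of [4]. Let $\rho_1$ and $\rho_2$ be the densities parallel and antiparallel to the local spin direction $\hat n$. Let $\tilde a_\mu$ be the Berry connection of $\hat n$, and $\tilde b$ its curl. Allowing also a density $\rho_v$ of minority vortices, the lagrangian and the CS constraints are

$$
\mathcal L=(\rho_1-\rho_2)\Big(\tilde a_0+\frac{E_Z}2 n_z\Big)-\frac{\rho_s}2(\nabla\hat n)^2,\qquad 
2\pi M\begin{pmatrix}\rho_1\\ \rho_2\end{pmatrix}=\begin{pmatrix}B-\tilde b\\ B+\tilde b-2\pi\rho_v\end{pmatrix}. \tag{5}
$$

For a texture of degree $d$ with $h$ vortices, the integrated constraints, including the usual shifts on a sphere, are

$$
M\begin{pmatrix}N_1\\N_2\end{pmatrix}=\begin{pmatrix}N_\phi+p+1-d\\ N_\phi+p+m+d-h\end{pmatrix}. \tag{6}
$$

No proof below uses (5). We take (6) as the *definition* of $d$ and $h$, for any integers $N_1\ge N_2\ge0$ with $N_1+N_2=N$. We call $(N_1,N_2)$ *admissible* if $d\ge0$ and $h\ge0$. With $q=N_\phi-p(N-1)$, eq. (6) reads

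$$
d=q+1-N_1,\qquad h=q+d-m(N_2-1).
$$

We now construct the textured states. Fix an admissible pair, and let $\mathcal V=\mathbb C^2\otimes\mathcal P_q$. Choose a spinor $\chi=(u,v)$, where $u,v\in\mathcal P_d$ have no common zero and $u$ has degree exactly $d$. It defines a holomorphic texture $\hat n=\chi^\dagger\vec\sigma\chi/\chi^\dagger\chi$ of degree $d$. The map

$$
\pi:\mathcal V\to\mathcal P_{q+d},\qquad \pi f=uf_\downarrow-vf_\uparrow ,
$$

extracts the part of an orbital that is antiparallel to $\hat n$. Since $u$ and $v$ are coprime, its kernel is $\chi\mathcal P_{q-d}$, of dimension $N_1$. Its image therefore has dimension $2q+2-N_1=q+d+1$, so $\pi$ is onto. Let $s$ be a linear right inverse of $\pi$.

We fill the kernel completely, and put the other $N_2$ particles in a Laughlin state with vortices at the zeros of a polynomial $\eta\in\mathcal P_h$:

$$
F=\chi\wedge z\chi\wedge\dots\wedge z^{q-d}\chi,\qquad \Phi=\Delta(w)^m\prod_{a=1}^{N_2}\eta(w_a).
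$$

The degree of $\Phi$ in each variable is at most $m(N_2-1)+h=q+d$, so $s$ can be applied to each of its particles. We define

$$
\Psi[\chi,\eta]=\Delta^p\,\psi[\chi,\eta],\qquad \psi[\chi,\eta]=F\wedge s\Phi , \tag{7}
$$

where $\Delta$ contains all $N$ coordinates. Two choices of $s$ differ by orbitals already occupied in $F$, so the state does not depend on $s$. For $\chi=(1,0)$ and $h=0$ it is the Halperin state.

**Theorem 1.** *For all $N\ge1$ and $N_\phi$, the states (7) are zero modes of $H$, and they span all zero modes. As a representation of spin and space rotations,*

$$
\ker H\;\cong\bigoplus_{\rm admissible}\mathrm{Sym}^{N_1-N_2}(\mathbb C^2\otimes\mathcal P_d)\otimes\mathrm{Sym}^{N_2}(\mathcal P_h). \tag{8}
$$

*In particular,*

$$
\dim\ker H=\sum_{\rm admissible}\binom{N_1-N_2+2d+1}{2d+1}\binom{N_2+h}{h}.
$$

The proof has three steps. The first is to turn $H\Psi=0$ into a divisibility condition. The two-body term vanishes exactly when $\Psi=\Delta^p\psi$, where $\psi\in\Lambda^N\mathcal V$ is antisymmetric for either parity of $p$. (For $q<0$ there is no such state and no admissible pair.) Define

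$$
c_k\psi=\psi(w_1{\uparrow},w_1{\downarrow},\dots,w_k{\uparrow},w_k{\downarrow},z_1\sigma_1,\dots,z_r\sigma_r),\qquad r=N-2k ,
$$

with $c_0\psi=\psi$ and $c_k\psi=0$ for $2k>N$. By antisymmetry each pair is a singlet, so $c_k$ commutes with spin rotations. The function $c_k\psi$ is symmetric in the $w_a$ and antisymmetric in the $z_i\sigma_i$.

Consider the component of $\Psi$ in which the pairs $(12)$ and $(34)$ are singlets of relative angular momentum $p$. By the fact quoted above, it equals $(w_1-w_2)^{4p}c_2\psi$ times factors coprime to $w_1-w_2$. It is symmetric in $w_1,w_2$, and $c_2\psi$ vanishes at $w_1=w_2$. The two pairs thus have an even relative angular momentum $l\ge4p+2$. The four-body term vanishes exactly when the values $l\le4p+m-1$ are absent. The zero modes therefore correspond to the space

$$
Z=\{\psi\in\Lambda^N\mathcal V:\ (w_1-w_2)^{m+1}\text{ divides }c_2\psi\}. \tag{9}
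$$

The second step is an upper bound. Let $Z_k=\{\psi\in Z:c_{k+1}\psi=0\}$. These spaces increase from $Z_{-1}=0$ to $Z$, and the kernel of $c_k$ on $Z_k$ is $Z_{k-1}$. For $\psi\in Z_k$, the polynomial $c_k\psi$ has three kinds of zeros:

- It is divisible by $(w_a-w_b)^{m+1}$, by (9).
- It vanishes at $z_i=w_a$, since both spin states at $w_a$ are occupied.
- It vanishes at $z_i=z_j$. For equal spins this is the Pauli principle, and for opposite spins it is the condition $c_{k+1}\psi=0$.

Hence

$$
c_k\psi=\Delta(w)^{m+1}\,\Delta(z)\prod_{i,a}(z_i-w_a)\;G , \tag{10}
$$

where $G$ is a polynomial, symmetric in the $w_a$ and symmetric in the $z_i\sigma_i$. Put $N_2=k$ and $N_1=N-k$. Since $c_k\psi$ has degree at most $q$ in $z_i$ and $2q$ in $w_a$,

$$
\deg_{z_i}G\le q-k-(r-1)=d,\qquad \deg_{w_a}G\le 2q-r-(m+1)(k-1)=h .
$$

Thus $G=0$ unless the pair is admissible. (If $k=0$, then $d\geq0$ implies $h\ge0$. If $r=0$, then $h\ge0$ implies $q\ge k-1$, that is, $d\ge0$.) For an admissible pair, $\psi\mapsto G$ embeds $Z_k/Z_{k-1}$ in $\mathrm{Sym}^r(\mathbb C^2\otimes\mathcal P_d)\otimes\mathrm{Sym}^k(\mathcal P_h)$. The embedding commutes with both rotation groups, because $c_k$ does and the factors removed in (10) are invariant.

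The third step is to show that the states (7) saturate this bound. Let $a_\sigma(w)$ be the anticommuting operator that removes a particle by evaluating its orbital at $w\sigma$. Put $\beta(w)=u(w)a_\downarrow(w)-v(w)a_\uparrow(w)$. On an orbital $f$, this operator gives $(\pi f)(w)$. It therefore annihilates $F$, and on $s\Phi$ it sets one argument of $\Phi$ equal to $w$. Since $a_\uparrow\beta=u\,a_\uparrow a_\downarrow$, we find for $j\le k=N_2$, up to a nonzero constant,

$$
\prod_{a=1}^j u(w_a)\;c_j\psi[\chi,\eta]=a_\uparrow(w_1)\cdots a_\uparrow(w_j)\,\big[F\wedge s\Phi(w_1,\dots,w_j,\,\cdot\,)\big]. \tag{11}
$$

For $j>k$ the same calculation gives $c_j\psi[\chi,\eta]=0$.

For $j=2$, the function $\Phi$ supplies a factor $(w_1-w_2)^m$ in (11), and $a_\uparrow(w_1)a_\uparrow(w_2)$ supplies one more power. Since $u(w_1)u(w_2)$ is coprime to $w_1-w_2$, condition (9) holds. So $\psi[\chi,\eta]\in Z_k$.

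For $j=k$ we use $F=\pm\Delta(x)\prod_i\chi_{\sigma_i}(x_i)$, with $k$ of the arguments set equal to $w_a{\uparrow}$. The factors $u(w_a)$ cancel, and comparison with (10) gives

$$
G\propto\prod_{i=1}^r\chi_{\sigma_i}(z_i)\prod_{a=1}^k\eta(w_a)=\chi^{\otimes r}\otimes\eta^{\otimes k}.
$$

The allowed $\chi$ are dense in $\mathbb C^2\otimes\mathcal P_d$, and the powers of a dense set of vectors span a symmetric power. The embedding is therefore onto. Induction on $k$ shows that the states (7) span $Z$, and complete reducibility gives (8). ∎

As a check, take $p=0$, $m=3$, $N=4$ and $N_\phi=2$. There are 15 states, and $H$ raises one quintet. The two terms of (8) have dimensions 9 and 1, as they should.

Eq. (8) is what one gets by quantizing the self-dual solitons of (5). Holomorphic textures of degree $d$ form a dense subset of the projective space of $\mathbb C^2\otimes\mathcal P_d$, and the Berry term puts $N_1-N_2$ units of flux on this space. The vortex positions form the projective space of $\mathcal P_h$, with $N_2$ units. The lowest Landau levels of these two spaces are the two factors in (8). Theorem 1 shows that this prescription misses no zero mode and counts none twice, at any size and any soliton density.

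The ground state follows at once. Adding $m$ times the first row of (6) to the second gives

$$
(m-1)d+h=(m+1)N_\phi-DN+D+m\equiv W . \tag{12}
$$

For $W<0$ there are no zero modes. The value $W=0$ occurs for $N=(m+1)t+2$ and $N_\phi=Dt+p$, with $t=0,1,2,\dots$, and it forces $d=h=0$. Then $N_1=mt+1$ and $N_2=t+1$. *The densest zero modes thus form a single spin multiplet, with angular momentum zero and spin*

$$
S_0=\tfrac12(m-1)t=\tfrac12P\,(N-2). \tag{13}
$$

Its top member, $\Psi_0$, is the Halperin state. For $p=0$ this is the largest spin that the Pauli principle allows. For $p\ge1$ the Hilbert space contains fully polarized states, and it is the interaction that selects a partial polarization.

We turn to the charge and spin of the quasiholes. Solve (6) at fixed $N_\phi$, and subtract the solution with $d=h=0$. The excess particle number $Q$ and the excess $\Sigma$ of $(N_1-N_2)/2$ are

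$$
Q=-\frac{(m-1)d+h}{D},\qquad \Sigma=-\frac{(4p+m+1)\,d-(2p+1)\,h}{2D}. \tag{14}
$$

These coincide with the mean field charge and spin of [3] for vorticities $(d,\,h-d)$, with the parameter $l_{22}$ of that paper equal to $(4p+m+1)/2D$. For $h=0$ they give $Q=-\nu Pd$, as proposed in [4]. At $\nu=4/11$ a vortex has $Q=-1/11$ and a skyrmion has $Q=-2/11$.

Theorem 1 also determines when the total spin is quantized. For $d=0$, the first factor of (8) contains only $S=(N_1-N_2)/2$. Minority vortices thus have a sharp spin, as found in [3]. For $d\ge1$ it contains every value

$$
S=\tfrac12(N_1-N_2)-K,\qquad K=0,1,\dots,\big\lfloor\tfrac12(N_1-N_2)\big\rfloor .
$$

The quantized value $\Sigma$ then marks only the top of a tower of skyrmions with $K$ reversed spins. For $d=1$ and $h=0$, each $S$ occurs once, with angular momentum $L=S$, just as at $\nu=1$ [2].

Two features have no analogue at full polarization. By (12), a skyrmion lies in the same sector as $m-1$ minority vortices, and is degenerate with them at $E_Z=0$. Moreover, a quasihole in the majority spin has $d=h=1$, with $\chi=(z-\zeta,0)$ and $\eta=w-\zeta$ in $G$. It is a skyrmion that has shrunk onto a vortex, and the two can be separated at no cost in interaction energy.

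Next we consider the spin waves, for electrons (even $p$) at $W=0$ and $t\ge1$. Include the Zeeman term and measure energies from $\Psi_0$. Since $H\ge0$, every state with $S_z=S_0-1$ has energy at least $E_Z$, and $S^-\Psi_0$ has exactly this energy. A whole branch starts there. Below, $C$ denotes constants that depend only on $p$, $m$ and the couplings in (4).

**Theorem 2.** *For each $1\le\ell\le N_\phi$ there is an eigenstate with $S_z=S_0-1$ and angular momentum $\ell$, whose energy obeys*

$$
E_Z<\omega_\ell\le E_Z+C\,\frac{\ell(\ell+1)}{N_\phi}. \tag{15}
$$

Here $2\ell(\ell+1)/N_\phi$ is the squared wave number in units of the inverse magnetic length.

The lower bound holds because all zero modes have angular momentum zero. For the upper bound we use a single mode trial state. Let $T$ be a component of a rank $\ell$ tensor operator on the orbitals, with $\mathrm{Tr}\,T^\dagger T=1$. Put $S^-(T)=\sum_iT_i\sigma_i^-$. The state $\Psi_T=S^-(T)\Psi_0$ has the required quantum numbers. With $\Psi_0$ normalized, its one-body density matrix is a multiple of the identity for each spin, by rotation invariance. Hence

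$$
\|\Psi_T\|^2\ge\big\langle[S^-(T)^\dagger,S^-(T)]\big\rangle=\frac{N_1-N_2}{N_\phi+1}\ge\frac{m-1}{D+p+1}. \tag{16}
$$

By Schur's lemma, $H$ is a sum of a bounded number of terms $c\,\overline{O^\dagger O}$. The bar is the average over rotations, $c\le CN_\phi$, and $O$ annihilates the normalized top state of a two- or four-body multiplet. Label the orbitals $|j\rangle$, $j=0,1,\dots$, starting from the rotated north pole. Then $O$ is a bounded sum of products of annihilators with $j<6p+m$, with coefficients of modulus at most one.

Both $\Psi_0$ and $S^-\Psi_0$ are annihilated by $O$. So $O\Psi_T=[O,S^-(T-\tau)]\Psi_0$ for any number $\tau$, and we choose $\tau=\langle0|T|0\rangle$. In each term of the commutator, an annihilator of $|j\rangle$ is replaced by one of $Y|j\rangle$, where $Y=(T-\tau)^\dagger$. The norm of a fermion annihilator is the norm of its orbital, so

$$
\|O\Psi_T\|\le C\sum_{j<6p+m}e_j,\qquad e_j=\|Y|j\rangle\| . \tag{17}
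$$

In the rotated frame $L^+|j\rangle=\lambda_j|j-1\rangle$, with $N_\phi\le\lambda_j^2=j(N_\phi+1-j)\le jN_\phi$ for $j\geq1$. Every orbital $\varphi$ therefore obeys $\|\varphi\|\le|\langle0|\varphi\rangle|+\|L^+\varphi\|/\sqrt{N_\phi}$. We apply this to $\varphi=Y|j\rangle$, using $\langle0|Y|0\rangle=0$ and

$$
L^+Y|j\rangle=[L^+,T^\dagger]|j\rangle+\lambda_jY|j-1\rangle,\qquad \lambda_j\langle0|Y|j\rangle=\langle0|[T^\dagger,L^-]|j-1\rangle .
$$

The result is

$$
e_j\le\sqrt j\,e_{j-1}+\frac{\|[L^+,T^\dagger]|j\rangle\|+\|[L^-,T^\dagger]|j-1\rangle\|}{\sqrt{N_\phi}}, \tag{18}
$$

where the terms with $j-1$ are absent for $j=0$.

The operator $A=\sum_{a=x,y,z}[L_a,T^\dagger]^\dagger[L_a,T^\dagger]$ is independent of the frame and has trace $\ell(\ell+1)$. The square of each norm in (18) is at most twice a diagonal element of $A$, so its rotational average is at most $2\ell(\ell+1)/(N_\phi+1)$. Induction on $j$ gives $\overline{e_j^2}\le C\ell(\ell+1)/N_\phi^2$ for $j<6p+m$. By (17), $\langle\Psi_T|H|\Psi_T\rangle\le C\ell(\ell+1)/N_\phi$. With (16) and the variational principle, this proves (15). ∎

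At $\nu=4/3$ we can control the whole spectrum. We use the recently proved Laughlin gap [11], with the constant of [12, Corollary 1.2]. It states that, for all sufficiently large $n$, the hamiltonian $H_1=\sum_{i<j}\Pi_1(ij)$ for $n$ spinless fermions at flux $3(n-1)$ has a unique zero mode and a gap of at least $1/5$.

**Theorem 3.** *Let $p=0$, $m=3$, $U=U_2$ and $W=0$. For all sufficiently large $N$ and every $E_Z>0$, the unique ground state of $H-E_ZS_z$ is $\Psi_0$, and the gap lies between $\min(E_Z,U/5)$ and $E_Z$. In particular, the gap equals $E_Z$ when $E_Z\le U/5$.*

Here $N_1=N_\phi+1$, so no state has $S_z>S_0$. States with $S_z<S_0$ have energy at least $E_Z$, and $S^-\Psi_0$ attains it. It remains to treat $S_z=S_0$, where the up level is full.

The top state of the multiplet defining $R_2$ has the orbitals $0$ and $1$ doubly occupied. The multiplet has dimension $4N_\phi-3$, so

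$$
H=U(4N_\phi-3)\;\overline{n_{0\uparrow}n_{1\uparrow}n_{0\downarrow}n_{1\downarrow}}. \tag{19}
$$

In the same way, $H_1=(2N_\phi-1)\,\overline{n_{0\downarrow}n_{1\downarrow}}$ for the down spins. With the up level full, $n_{0\uparrow}=n_{1\uparrow}=1$ in every frame, and

$$
H=U\,\frac{4N_\phi-3}{2N_\phi-1}\,H_1\ge UH_1 .
$$

Since $N_\phi=3(N_2-1)$, the gap in this sector is at least $U/5$. ∎

The spin conserving excitations at $\nu=4/3$ are thus exactly those of the Laughlin liquid of minority electrons. Their energy scale is set by the interaction, and the cyclotron energy enters neither branch.

Three remarks conclude the letter.

1. The results concern the model (4), and we make no claim about Coulomb interactions. Only quasiholes are solved exactly, and the spin wave dispersion is only bounded from above. For $p=0$, the state $\Psi_0$ is the ground state at every $E_Z>0$, because $S_0$ is maximal. The same holds for $p\ge1$ in the hard core limit $V_l\to\infty$, since $\psi\in\Lambda^N\mathcal V$ has at most $q+1=N_1$ up spins. For finite $V_l$ and $p\ge1$, it is the ground state below a positive critical $E_Z$. We have not bounded this critical value uniformly in $N$.

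2. Letting $q\to\infty$ in (9) gives the zero modes on the plane, and hence the edge states of a droplet. Let $x$ count angular momentum and $y$ count $S_z$, and put $(x)_n=\prod_{i=1}^n(1-x^i)$. By (10), their generating function is
$$
\sum_{N_1\ge N_2}\frac{x^{L_0}\,y^{r/2}}{(x)_{N_2}}\sum_{j=0}^r\frac{y^{-j}}{(x)_j(x)_{r-j}},
$$
where $r=N_1-N_2$ and $2L_0=pN(N-1)+N_1(N_1-1)+mN_2(N_2-1)$. For large $r$ and $N_2$, each term divided by $x^{L_0}y^{r/2}$ tends, coefficient by coefficient, to
$$
\prod_{n\ge1}(1-x^n)^{-2}\prod_{n\ge0}(1-x^n/y)^{-1}.
$$
There are two chiral density modes, one for each CS field as anticipated in [3], and one further branch of spin flips.

3. The minority liquid need not be abelian. Replace the four-body term by the projector onto three singlet pairs at closest approach. The condition (9) then becomes the vanishing of $c_3\psi/\Delta(w)^2$ at $w_1=w_2=w_3$. The proof of Theorem 1 goes through with $m=1$, with $\prod_a\eta(w_a)$ replaced by any symmetric polynomial that vanishes when three arguments coincide. Eq. (11) with $j=3$ verifies the new condition. The second factor in (8) becomes the space of bosonic Moore-Read zero modes at flux $h=2q+2-N$. This space is empty for $h<N_2-2$, and one-dimensional for $h=N_2-2$ with $N_2$ even [13]. Raising $d$ raises $N_2$ at fixed $h$, so a Moore-Read state with $d=0$ is again the only zero energy multiplet. It has $P=1/3$ and $\nu=3/(3p+2)$, which is $3/8$ for $p=2$.
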